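\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bsig}{{\bm\sigma}}
\newcommand{\bal}{{\bm\alpha}}
\newcommand{\bbe}{{\bm\beta}}

\title{Strong asymptotic freeness for local-unitary invariant random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
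We determine when free probability describes the whole spectrum, extreme eigenvalues included, of polynomials in deterministic tensors and independent local Haar unitaries. The tensors are arbitrary bounded operators on $(\C^N)^{\otimes D}$. The description is the deterministic model in which the unitaries on each factor are replaced by free Haar unitaries. All operator norms agree asymptotically with those of this model if and only if certain partial transposes have norm $o(N)$, the trivial bound being $O(N)$. The only obstruction is thus the ability to swap a factor out.

It follows that independent local-unitary invariant random tensors of bounded norm are strongly asymptotically free, in the sense of this model, as soon as their trace-invariants grow no faster than those of tensor products of matrices. Neither convergence nor factorization of the invariants is required. We also give conditions under which the spectrum of a sum converges to the support of the usual free convolution.

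The proof realizes Gaussian matrices on the symmetric Fock space. A monogamy estimate shows that they satisfy Toeplitz relations there in operator norm.
\end{abstract}

\tableofcontents

\section{Introduction}

We view a tensor $A_{i^1\ldots i^D;\,j^1\ldots j^D}$, with indices between $1$ and $N$, as an operator on $\cH=(\C^N)^{\otimes D}$, and we call the $D$ factors its \emph{legs}. A \emph{local unitary} is a product $U=U_1\otimes\cdots\otimes U_D$ of unitary matrices. A random family of tensors is \textsf{LU}-\emph{invariant} if simultaneous conjugation by any local unitary preserves its law. The number of legs is fixed, and $N$ goes to infinity.

\medskip

For $D=1$, Voiculescu's asymptotic freeness \cite{Voi} gives the eigenvalue density of $A+UBU^*$ for a Haar unitary $U$. \emph{Strong} asymptotic freeness, proved by Haagerup and Thorbj\o rnsen, Male, and Collins and Male \cite{HT,Male,CM}, gives the operator norm of every polynomial in $A$ and $UBU^*$. It therefore locates the edges and the gaps of the spectrum, and excludes stray eigenvalues.

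Collins, Gurau and Lionni \cite{CGL} set out to extend free probability to \textsf{LU}-invariant tensors. They defined tensorial free cumulants and tensor freeness for ensembles whose trace-invariants scale like those of a Gaussian or Wishart tensor. Nechita and Park \cite{NP} proved asymptotic tensor freeness in the scaling of tensor products of matrices. See \cite{BL} for higher orders, \cite{KMW,BB} for symmetric tensors, and \cite{GJS} for the failure of large $N$ factorization. These theories concern invariants of fixed degree, which do not locate individual eigenvalues. We address the strong version of the problem: \emph{where is the spectrum of a polynomial in independent \textsf{LU}-invariant tensors?}

\medskip

Strong convergence in tensor products has been studied intensively, partly because of its link with the Peterson--Thom conjecture \cite{Hayes}. Belinschi and Capitaine \cite{BC} treated GUE matrices on two legs. The works \cite{BoC,MdlS,Par,CGvH} allow very large deterministic coefficients on a \emph{separate} factor, and \cite{CGvH} covers GUE matrices on arbitrary sets of legs. The intrinsic freeness of \cite{BBvH} allows an arbitrary deterministic term on $\C^N\otimes\C^K$ together with GUE matrices on the first factor, provided $K\ll N/\log^3N$. To our knowledge, no earlier result covers general deterministic operators that entangle legs of the same size, which is the basic situation for \textsf{LU}-invariant tensors. Some hypothesis is needed there: the swap of two legs turns a unitary on the first leg into one that commutes with it.

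\medskip

Our main result, Thm.~\ref{thm:main}, says that this is the only obstruction. \emph{A bounded family of tensors is strongly asymptotically free from local Haar unitaries if and only if the words it generates have partial transposes of norm $o(N)$.} The condition is crude enough to be checked on moments of fixed order. Thm.~\ref{thm:ensembles} deduces strong asymptotic freeness for independent \textsf{LU}-invariant ensembles from an upper bound on their trace-invariants, a bound implied by the scaling hypotheses of \cite{CGL,NP}. Thm.~\ref{thm:free} gives conditions under which the limit is the ordinary free product, so that $D$ unitaries of size $N$ have the same effect as one of size $N^D$.

\medskip

The proof writes a GUE matrix as a creation plus an annihilation operator on the symmetric Fock space. Moments of order $\log^2N$, which determine the norm, only involve states with $O(\log^2N)$ particles. On these states the creation operators nearly satisfy the relations of their free counterparts. The error is a sum of partial transposes, one per particle. We bound it uniformly in the number of particles, using the fact that a system of polynomial dimension can be maximally entangled with only boundedly many of them. A uniqueness theorem for Toeplitz algebras then identifies the norms.

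Several ingredients are borrowed. The Toeplitz algebras and their semicircular elements come from \cite{Pim,FR,Shl}. They were used for exactness in \cite{DS} and for upgrading strong convergence in \cite{GKE}. Simulating a random unitary by near-isometries that record its action is the idea of the path-recording oracle of Ma and Huang \cite{MH}. We pass between Haar and GUE matrices as in \cite{CM}. For $D=1$, or without deterministic tensors, our conclusions are the known results quoted above.

\section{Notations and prerequisites}
\label{sec:not}

\paragraph{Partial traces and transposes.}
We write $\|\cdot\|$ for the operator norm, $\tr$ for the normalized trace and $e_{xy}$ for the matrix units of $M_N=M_N(\C)$. For $w=\sum e_{xy}\otimes w_{xy}$, where the first factor is leg $c$ and the $w_{xy}$ act on any Hilbert space, we set:
\[
\tr_c\,w=1\otimes\frac1N\sum_x w_{xx},\qquad
w^{\Gamma_c}=\sum_{x,y}e_{yx}\otimes w_{xy},\qquad
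\theta_c(w)=\frac1N\|w^{\Gamma_c}\| .
\]
We have:
\begin{equation}\label{eq:basic}
\theta_c(w)\le\|w\|,\qquad\qquad \|Z\|\le N^2\|\tr_cZ\|\quad\text{for }Z\ge0 .
\end{equation}
For the first bound, split $w^{\Gamma_c}$ into $N$ cyclic block diagonals. For the second, $\tr_cZ$ is the average of the $N^2$ conjugates of $Z$ by Weyl unitaries, and one of these is $Z$. A polynomial is always a fixed non-commutative polynomial in its arguments and their adjoints.

\paragraph{Trace-invariants.}
For $\sigma\in S_m$, let $\#\sigma$ be the number of cycles and $|\sigma|=m-\#\sigma$. For $\bsig\in S_m^D$, let $\mathsf P_\bsig$ act on $\cH^{\otimes m}$ by permuting the copies of leg $c$ according to $\sigma_c$. The trace-invariants are $\Tr_\bsig(X_1,\ldots,X_m)=\Tr[(X_1\otimes\cdots\otimes X_m)\mathsf P_\bsig]$. For a Haar local unitary $U$ and $N\ge m$, the Weingarten formula \cite{CS} reads:
\begin{equation}\label{eq:Wg}
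\E\bigl[U^{\otimes m}YU^{*\otimes m}\bigr]=\sum_{\bal,\bbe\in S_m^D}\Tr(Y\mathsf P_\bbe)\,\mathsf P_\bal^{-1}\prod_cW(\alpha_c\beta_c^{-1}),\qquad W(\nu)=O(N^{-m-|\nu|}).
\end{equation}

\paragraph{The free model.}
Let $U_{c,j}$, for $1\le c\le D$ and $j\ge1$, be independent Haar unitaries, with $U_{c,j}$ acting on leg $c$. Let $\cM_N$ be the reduced free product of $(M_N,\tr)$ with countably many Haar unitaries. In the minimal tensor product $\cM_N^{\otimes D}\supset M_N^{\otimes D}$, with its trace $\tau$, we denote by $u_{c,j}$ the $j$th Haar unitary of the $c$th factor. The \emph{free model} of a random matrix $P(A,U)$ is the element $P(A,u)$ obtained by substituting $u_{c,j}$ for $U_{c,j}$.

For a generator $v$ of $\cM_N$, let $q_v^\pm$ be the projections of $L^2(\cM_N)$ onto the spans of the reduced words that begin with a positive, respectively negative, power of $v$. The $q_v^+$ are mutually orthogonal. For $x$ in the algebra generated by $M_N$ and the other generators:
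\begin{equation}\label{eq:q}
v\,q_v^-v^*=1-q_v^+,\qquad\qquad q_v^\pm\,x\,q_v^\pm=\tau(x)\,q_v^\pm .
\end{equation}

\paragraph{Two Fock spaces.}
Let $(H_\alpha)_{\alpha\le N^2}$ be Hermitian matrices that are orthonormal for $\Tr$, so that $\sum_\alpha H_\alpha xH_\alpha=\Tr(x)1$. Fix $r$, and let $h$ be a Hilbert space with orthonormal basis $|j\alpha\rangle$, $j\le r$. We call a copy of $h$ a \emph{particle}, $j$ its \emph{species} and $\alpha$ its \emph{label}.

Independent GUE matrices are given by $G_j=N^{-1/2}\sum_\alpha g_{j\alpha}H_\alpha$, with standard Gaussians $g_{j\alpha}$. The Hermite expansion identifies the $L^2$ space of these variables with the symmetric Fock space $\cS=\bigoplus_m\mathrm{Sym}^mh$. Multiplication by $g_{j\alpha}$ becomes $\partial_{j\alpha}^*+\partial_{j\alpha}$, where $[\partial_{i\alpha},\partial^*_{j\beta}]=\delta_{ij}\delta_{\alpha\beta}$. On the full Fock space $\cF=\bigoplus_mh^{\otimes m}$, let $\lambda_{j\alpha}$ tensor by $|j\alpha\rangle$ on the left. We set:
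\[
\ell_j=\frac1{\sqrt N}\sum_\alpha H_\alpha\otimes\partial_{j\alpha}^*,\qquad
L_j=\frac1{\sqrt N}\sum_\alpha H_\alpha\otimes\lambda_{j\alpha},\qquad s_j=L_j+L_j^* .
\]
Thus $G_j=\ell_j+\ell_j^*$. In both spaces $\Omega$ is the vacuum, and $\Pi_k$ projects onto at most $k$ particles. The $s_j$ are standard semicircular elements, free from each other and from $M_N$, for the state $\tr\otimes\langle\Omega,\cdot\,\Omega\rangle$. This state is a faithful trace on the $C^*$-algebra that they generate with $M_N$ \cite{Shl}.

\paragraph{Two results on $C^*$-algebras.}
Let $\cB$ be a unital $C^*$-algebra and $\Psi:\cB\to\cB$ a unital completely positive map. A \emph{Toeplitz representation} is a unital representation of $\cB$ on a Hilbert space, together with operators $T_1,\ldots,T_r$ such that $T_i^*bT_j=\delta_{ij}\Psi(b)$ for all $b\in\cB$. A \emph{faithful vacuum} is a closed $\cB$-invariant subspace on which $\cB$ acts faithfully and all the $T_j^*$ vanish.

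\begin{theorem}[Pimsner \cite{Pim}, Fowler, Raeburn \cite{FR}]\label{thm:FR}
A polynomial in the $T_j$ and elements of $\cB$ has the same norm in all Toeplitz representations that have a faithful vacuum.
\end{theorem}

This is \cite[Thm.~2.1]{FR} for the direct sum of $r$ copies of the correspondence $\cB\otimes_\Psi\cB$, with $b\otimes b'$ in the $j$th copy represented by $bT_jb'$. The next result is used only for Thm.~\ref{thm:free}.

\begin{theorem}[Hasegawa \cite{Has}]\label{thm:Has}
Let $\cA,\cB$ be unital $C^*$-algebras with faithful traces $\tau$, unitally represented on the same Hilbert space. Assume that a projection $p$ satisfies $pbp=\tau(b)p$ and $(1-p)a(1-p)=\tau(a)(1-p)$ for all $a\in\cA$, $b\in\cB$. Then the two representations extend to the reduced free product of $\cA$ and $\cB$.
\end{theorem}

\section{Random matrices acting on one leg}
\label{sec:one}

We begin with GUE matrices acting on the first factor of $\C^N\otimes\C^K$. The deterministic operators act on both factors, and $K$ may be any power of $N$. On the full Fock space one has exactly:
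\begin{equation}\label{eq:exact}
L_i^*\,b\,L_j=\delta_{ij}\,\tr_1b,\qquad b\in M_N\otimes M_K .
\end{equation}
The key estimate is that the same relation nearly holds for the Gaussian matrices themselves.

\begin{lemma}\label{lem:key}
Let $N\ge2^{16}$, $K\le N^\kappa$ and $k\le N^{1/8}$. For $b\in M_N\otimes M_K$ with $\|b\|\le1$:
\[
\bigl\|(\ell_i^*\,b\,\ell_j-\delta_{ij}\,\tr_1b)\,\Pi_k\bigr\|\le16\,e^\kappa\max\bigl(\theta_1(b),N^{-1/4}\bigr).
\]
\end{lemma}

The triangle inequality would give $k\,\theta_1(b)$. Removing the factor $k$ is what makes our final criterion exact.

\begin{proposition}\label{prop:one}
Let $K\le N^\kappa$, with $\kappa$ fixed, and let $a$ be a finite family in $M_N\otimes M_K$, bounded in norm uniformly in $N$. Assume that $\theta_1(w)\to0$ for every fixed expression $w$ built from $a$ by adjoints, products and $\tr_1$. Then for every polynomial $P$ and any states $\phi_N$ on $M_N\otimes M_K$, in probability:
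\[
\|P(a,G)\|-\|P(a,s)\|\to0,\qquad \phi_N\bigl(P(a,G)\bigr)-\phi_N\bigl(\langle\Omega|P(a,s)|\Omega\rangle\bigr)\to0 .
\]
\end{proposition}

To iterate this over the legs, we need the following standard way of cutting $\cF$ to polynomial dimension.

\begin{lemma}\label{lem:cut}
Let $X$ be a polynomial of degree at most $d\ge1$ in the $s_j$, whose coefficients are arbitrary bounded operators that do not act on $\cF$. Then for $k>2d$:
\[
\|X\Pi_{k+d}\|^2\ge(1-6d^2/k)\,\|X\|^2 .
\]
\end{lemma}

These three statements are proved in Appendix~\ref{app:one}.

\section{Local-unitary invariant random tensors}
\label{sec:LU}

\subsection{The criterion for strong freeness}

Let $A$ be a finite family of deterministic tensors, bounded in norm uniformly in $N$. A \emph{$c$-word} is a fixed expression built from $A$ and from the unitaries $U_{c',j}$ on the \emph{other} legs $c'\ne c$, by adjoints, products and the partial trace $\tr_c$.

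\begin{theorem}[Strong tensor freeness]\label{thm:main}
The following statements are equivalent:
\begin{enumerate}
\item For every polynomial $P$, $\ \|P(A,U)\|-\|P(A,u)\|\to0$ in probability.
\item For every $c$ and every $c$-word $w$, $\ \|w^{\Gamma_c}\|/N\to0$ in probability.
\end{enumerate}
When they hold, $\tr\,P(A,U)-\tau(P(A,u))\to0$ in probability. For self-adjoint $P$, the Hausdorff distance between the spectra of $P(A,U)$ and $P(A,u)$ also tends to zero in probability.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

No convergence of $A$ is assumed. The free model is a deterministic equivalent, and it also accounts for the outliers created by tensors of small rank.

\paragraph{Examples.}
For $D=1$ the second condition always holds. It holds for any family that is diagonal in a product basis: the $c$-words are then block diagonal on leg $c$, so $w^{\Gamma_c}=w$.

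Suppose next that each leg splits as $\C^{N/M}\otimes\C^M$ and that $A$ acts trivially on the factors $\C^M$. Then $\theta_c(w)\le\|w\|/M$ for every $c$-word. If $M\to\infty$, however slowly, the theorem applies with no further condition on $A$. On the other hand, the operator that swaps the factors $\C^{N/M}$ of legs $1$ and $2$ has $\theta_1=1/M$. This partial swap is therefore strongly free from local unitaries if and only if $M\to\infty$.

\subsection{Ensembles with a bound on their trace-invariants}

We say that a finite random family of tensors, with finite moments, is \emph{tempered} if two conditions hold. Its norms are bounded by a constant with probability tending to one. Moreover, for every fixed $\bsig\in S_m^D$ and all $X_1,\ldots,X_m$ among its members and their adjoints:
\begin{equation}\label{eq:S}
\bigl|\E\,\Tr_\bsig(X_1,\ldots,X_m)\bigr|\le N^{\sum_c\#\sigma_c+o(1)} .
\end{equation}

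The bound \eqref{eq:S} holds for bounded diagonal tensors, for sums of boundedly many tensor products of bounded matrices, and for projectors onto pure states. It is implied by the convergence of the normalized invariants assumed in \cite{NP}. It is also implied, for Hermitian tensors, by the Wishart scaling of \cite{CGL}. There the classical cumulants of the invariants are $O(N)$, and $\bsig$ has at most $\#\sigma_1$ connected components. Being only an upper bound, \eqref{eq:S} does not require factorization.

\begin{theorem}\label{thm:ensembles}
Let $A^{(1)},\ldots,A^{(n)}$ be independent tempered families, of which $A^{(2)},\ldots,A^{(n)}$ are \textsf{LU}-invariant. Set $u_j=u_{1,j}\otimes\cdots\otimes u_{D,j}$. For every polynomial $P$, in probability:
\[
\bigl\|P(A^{(1)},\ldots,A^{(n)})\bigr\|-\bigl\|P(u_1A^{(1)}u_1^*,\ldots,u_nA^{(n)}u_n^*)\bigr\|\to0 .
\]
The same holds for the normalized traces and, for self-adjoint $P$, for the spectra in Hausdorff distance.
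\end{theorem}
\begin{proof}
See Appendix~\ref{app:ens}.
\end{proof}

In particular, let $A,B$ be deterministic, Hermitian and tempered, and let $U$ be a Haar local unitary. Then $A+UBU^*$ has asymptotically the spectrum and the eigenvalue distribution of $A+uBu^*$.

\subsection{Recovering the usual free convolution}

In general the free model remembers the legs. For instance, tensors supported on different legs commute in it. This memory is lost when one of the families is sufficiently non-local. For $c\ne c'$, write $a=\sum e_{xy}\otimes e_{x'y'}\otimes a_{xy,x'y'}$, where the first two factors are the legs $c$ and $c'$. Define the \emph{realignment} $R_{cc'}(a)=\sum|xy\rangle\langle x'y'|\otimes a_{xy,x'y'}$.

A family $A$ \emph{converges strongly} to generators of a $C^*$-algebra with a faithful trace if the normalized trace and the norm of every polynomial in $A$ converge to those of the same polynomial in the generators.

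\begin{theorem}\label{thm:free}
Let $A$ and $B$ be deterministic tempered families that converge strongly to generators of $(\cA,\tau)$ and $(\cB,\tau)$. Assume that every polynomial $a$ in $A$ with $\tr\,a\to0$ satisfies, for all $c\ne c'$:
\begin{equation}\label{eq:nonlocal}
\|\tr_c\,a\|\to0,\qquad\qquad\|R_{cc'}(a)\|=o(N).
\end{equation}
Then, for a Haar local unitary $U$, the family $(A,UBU^*)$ converges strongly in probability to the corresponding generators of the reduced free product of $\cA$ and $\cB$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:free}.
\end{proof}

As an example, let $A$ be diagonal, with independent entries of compactly supported law $\mu$. For a centered polynomial $a$, Hoeffding's inequality gives $\|\tr_ca\|=O(\sqrt{\log N/N})$. The nonzero part of $R_{cc'}(a)$ is a direct sum of $N\times N$ matrices with independent bounded centered entries, so its norm is $O(\sqrt N)$. Both bounds hold almost surely. Let $B$ be any tempered Hermitian tensor that converges strongly to a law $\nu$, such as the adjacency matrix of the torus $(\mathbb Z/N\mathbb Z)^D$. Then the spectrum of $A+UBU^*$ converges to the support of $\mu\boxplus\nu$.

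Our proofs give no rate of convergence. We also do not describe the limit when the criterion of Thm.~\ref{thm:main} fails, in which case free and commuting behavior coexist.

\appendix

\section{Proofs of Sec.~\ref{sec:one}}
\label{app:one}

\subsection{Proof of Lemma~\ref{lem:key}}

\paragraph{The error term.}
By the commutation relations:
\[
\Delta:=\ell_i^*b\,\ell_j-\delta_{ij}\tr_1b=\frac1N\sum_{\alpha,\beta}H_\alpha bH_\beta\otimes\partial_{j\beta}^*\partial_{i\alpha}.
\]
This operator preserves the number of particles. On $\mathrm{Sym}^mh$, the operator $\partial_{j\beta}^*\partial_{i\alpha}$ is the sum over the $m$ particles of $|j\beta\rangle\langle i\alpha|$.

The vectors $|xy\rangle=\sum_\beta(H_\beta)_{xy}|\beta\rangle$ form an orthonormal basis of the space of labels, which we thereby identify with $\C^N\otimes\C^N$. We speak of the $x$-factor and the $y$-factor of a particle. We have $\sum_\beta H_\beta\otimes|\beta\rangle=\sum e_{xy}\otimes|xy\rangle$, and therefore:
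\[
\sum_{\alpha,\beta}H_\alpha bH_\beta\otimes|\beta\rangle\langle\alpha|
=\sum_{x,y,x',y'}e_{yy'}\otimes b_{xx'}\otimes|x'\rangle\langle x|\otimes|y'\rangle\langle y| .
\]
On $m\le k$ particles, $\Delta$ is thus the restriction to symmetric tensors of $\sum_{t=1}^mV_t\otimes B_t$. The contraction $V_t$ swaps leg $1$ with the $y$-factor of particle $t$, and applies $|j\rangle\langle i|$ to its species. The operator $B_t$ is $b^{\Gamma_1}/N$, acting on the $x$-factor of particle $t$ and on $\C^K$. The $V$'s and the $B$'s act on disjoint sets of factors.

\paragraph{Monogamy.}
Let $\theta=\max(\theta_1(b),N^{-1/4})$, so that $\|B_t\|\le\theta$. Let $\Tr_t$ be the unnormalized trace over the $x$-factor of particle $t$. Then $\Tr_t(B_tB_t^*)=N^{-2}\sum_{x,y}b_{xy}b_{xy}^*=N^{-1}\tr_1(bb^*)\le1/N$, and likewise $\Tr_t(B_t^*B_t)\le1/N$.

Consider a product of $q$ operators $B_t$ or $B_t^*$ involving $d$ distinct indices $t$. We bound its Hilbert--Schmidt norm $\|\cdot\|_2$ on the factors that it involves, multiplying from left to right. We start from the identity of $\C^K$, for which this norm is $\sqrt K$. A letter whose index has already appeared multiplies it by at most $\theta$. If $Z$ is the current product and $t$ is new, then:
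\[
\|(Z\otimes1)B_t\|_2^2=\Tr\bigl(Z^*Z\;\Tr_t(B_tB_t^*)\bigr)\le\|Z\|_2^2/N ,
\]
and the same holds for $B_t^*$. The product therefore has operator norm at most $\sqrt K\,N^{-d/2}\theta^{q-d}\le\sqrt K\,\theta^qN^{-d/4}$.

\paragraph{Summation.}
Let $q$ be the largest even integer not exceeding $\log N$, and expand $(\Delta^*\Delta)^{q/2}$. At most $m^dd^q$ sequences of indices take exactly $d$ values, and $m\le N^{1/8}$. Since $d\le16e^{d/16}$, we have $d^q\le16^qN^{d/16}$. Hence:
\[
\|\Delta\Pi_k\|^q\le\sqrt K\,\theta^q\sum_{d\ge1}d^qN^{-d/8}\le\sqrt K\,(16\theta)^q\sum_{d\ge1}N^{-d/16}\le\sqrt K\,(16\theta)^q .
\]
Finally, $K^{1/(2q)}\le e^\kappa$ because $q\ge\frac12\log N$.\qed

\subsection{Proof of Prop.~\ref{prop:one}}

Let $X=P(a,G)$, and let $d\ge1$ bound the degree of $P$. The derivative of $X$ in any unit direction of the Gaussian variables has norm at most $CN^{-1/2}(1+\max_j\|G_j\|)^d$. By the Gaussian Poincar\'e inequality, $\|X\|$ and $\phi_N(X)$ differ from their means by $O(N^{-1/2})$ in $L^4$. It therefore suffices to treat the means. For the norm we may assume that $P$ is self-adjoint, by passing to $P^*P$.

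\paragraph{The norm is read on few particles.}
We view $X$ as a multiplication operator on $\C^{NK}\otimes\cS$. It raises the number of particles by at most $d$. Let $p=\lceil\log^2N\rceil$ and $k_N=pd$. Summing over an orthonormal basis $(v)$ of $\C^{NK}$:
\[
\E\|X\|^{2p}\le\E\,\Tr X^{2p}=\sum_v\|X^p(v\otimes\Omega)\|^2\le NK\,\|X\Pi_{k_N}\|^{2p}.
\]
As $(NK)^{1/(2p)}\to1$, this gives:
\begin{equation}\label{eq:up}
\E\|X\|\le(1+o(1))\,\|X\Pi_{k_N}\| .
\end{equation}
Conversely, fix $k$, and let $\xi$ be a unit vector with at most $k$ particles. It is a vector-valued polynomial of degree at most $k$ in the Gaussians, so its $L^4$ norm is at most $3^{k/2}$ by hypercontractivity. By H\"older's inequality, $\|X\xi\|\le\E\|X\|+3^{k/2}\,\bigl\|\,\|X\|-\E\|X\|\,\bigr\|_{L^4}$. Thus:
\begin{equation}\label{eq:low}
\|X\Pi_k\|\le\E\|X\|+o(1)\qquad\text{for fixed }k .
\end{equation}

\paragraph{Three representations.}
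Fix a free ultrafilter $\omega$. The expressions $w$ of the statement span a $*$-algebra of bounded sequences. Let $\cB$ be its separation and completion for the seminorm $\lim_\omega\|w\|$. The map $\tr_1$ induces a unital completely positive map $\Psi$ of $\cB$. Consider the Hilbert spaces obtained by separating and completing, for $\lim_\omega\langle\xi_N,\xi'_N\rangle$, the following spaces of bounded sequences $(\xi_N)$:
\begin{enumerate}
\item[(a)] $\xi_N\in\C^{NK}\otimes\cS$ has at most $k_N+k$ particles, for some $k$ independent of $N$;
\item[(b)] $\xi_N\in\C^{NK}\otimes\cS$ has at most $k$ particles, for some $k$ independent of $N$;
\item[(c)] $\xi_N\in\C^{NK}\otimes\cF$ is arbitrary.
\end{enumerate}
The algebra $\cB$ acts on each of them. By Lemma~\ref{lem:key} with $b=1$, the $\ell_j$ and their adjoints define bounded operators on (a) and (b). By the same lemma and the hypothesis $\theta_1(w)\to0$, they form Toeplitz representations of $(\cB,\Psi)$. By \eqref{eq:exact}, the $L_j$ form one on (c). In all three cases, the sequences in $\C^{NK}\otimes\Omega$ form a faithful vacuum.

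By Thm.~\ref{thm:FR}, $P(a,T+T^*)$ has the same norm $\nu$ in the three representations. They give respectively:
\[
\lim_\omega\|X\Pi_{k_N}\|\le\nu,\qquad\sup_k\lim_\omega\|X\Pi_k\|=\nu,\qquad\lim_\omega\|P(a,s)\|=\nu .
\]
With \eqref{eq:up} and \eqref{eq:low}, we get $\lim_\omega\E\|X\|=\lim_\omega\|P(a,s)\|$.

The compression of a monomial to the vacuum is computed from the Toeplitz relations alone, by contracting each $T_i^*$ with a $T_j$ on its right. It is thus the same element of $\cB$ in (b) and in (c). This means that $\lim_\omega\|\E X-\langle\Omega|P(a,s)|\Omega\rangle\|=0$. Since $\omega$ is arbitrary, both claims follow.\qed

\subsection{Proof of Lemma~\ref{lem:cut}}

Write $Y=X^*X=\sum_{|j|\le2d}Y_j$, where $Y_j$ changes the number of particles by $j$, so that $\|Y_j\|\le\|Y\|$. Cut the particle numbers into consecutive windows of length $k$, and keep only the diagonal blocks of $Y$. The average of this operator over the $k$ positions of the cuts is $\sum_j(1-|j|/k)Y_j$. Hence, if $\Pi_I$ projects on a window $I$:
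\[
(1-6d^2/k)\|Y\|\le\sup_I\|X\Pi_I\|^2 .
\]
On states with at least $d$ particles, $X$ only touches the first $d$ of them. For $m\ge d$, the operator $X\Pi_{[m,m+k)}$ is thus $X\Pi_{[d,d+k)}$ tensored with an identity. The remaining windows lie in $[0,k+d)$, so the supremum is at most $\|X\Pi_{k+d}\|^2$.\qed

\section{Proofs of Sec.~\ref{sec:LU}}

\subsection{Proof of Thm.~\ref{thm:main}}
\label{app:main}

We first assume statement 2, and prove statement 1 and the convergence of traces.

\paragraph{From Haar to GUE matrices.}
Let $F$ be the distribution function of the semicircle law. The functions $f(x)=e^{2\pi iF(x)}$ and $\tilde f(e^{i\vartheta})=F^{-1}(|\vartheta|/\pi)$, $|\vartheta|\le\pi$, are continuous. For a Haar unitary $U$ and for a GUE matrix $G$, the eigenvectors are Haar distributed and independent of the eigenvalues. With high probability, the ordered eigenvalues are uniformly close to the quantiles of the limiting law. Sharing the eigenvectors thus gives a coupling with $\|U-f(G)\|\to0$, and another one with $\|G-\tilde f(U)\|\to0$, in probability.

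Let $G_{c,j}$ be independent GUE matrices, with $G_{c,j}$ acting on leg $c$. Use the second coupling, approximate $\tilde f$ by polynomials, and apply \eqref{eq:basic}. This shows that statement 2 also holds for \emph{Gaussian $c$-words}, those built from the $G_{c',j}$ in place of the $U_{c',j}$. The norms of GUE matrices have bounded moments, so:
\begin{equation}\label{eq:gw}
\E\,\theta_c(w)^2\to0\qquad\text{for every Gaussian $c$-word }w .
\end{equation}

Give each leg its own full Fock space $\cF_c$, with operators $L_{c,j}$ and $s_{c,j}$. The $f(s_{c,j})$ realize the free model. By the first coupling and polynomial approximation of $f$, it suffices to compare $P(A,G)$ with $P(A,s)$ for every polynomial $P$.

\paragraph{Words containing creation operators.}
Fix a leg $c$ and an integer $k'$. Let $\cF'$ be the tensor product, over $c'<c$, of the spaces $\cF_{c'}$ cut at $k'$ particles. Let $a$ be the family of operators on $\cH\otimes\cF'$ that consists of:
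\begin{itemize}
\item the tensors $A$, and the $G_{c',j}$ for $c'>c$;
\item for $c'<c$, the compressions of the $L_{c',j}$ and the projections on each number of particles.
\end{itemize}
We claim that $\E\,\theta_c(w)^2\to0$ for every $w$ built from $a$ by adjoints, products and $\tr_c$.

The space $\cF'$ is the sum of a bounded number of sectors, each given by the list of the species of the particles in each $\cF_{c'}$. It suffices to treat the restriction of $w$ to one sector. Read $w$ from right to left. Each letter $L$ puts a particle on top of a stack, and each letter $L^*$ removes the top particle. Either $w$ vanishes on the sector, or each of these letters is attached to a definite particle. This particle is \emph{incoming} (only removed), \emph{outgoing} (only created) or \emph{internal} (created, then removed). Thus $w=Y\otimes1$, where the identity acts on the untouched particles. Here $Y$ is a matrix of operators on $\cH$, indexed by the labels $\bal$ of the outgoing particles and $\bbe$ of the incoming ones.

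Give each touched particle a new independent GUE matrix on its leg. Substitute it for the one or two letters attached to that particle, and delete the projections. This produces a Gaussian $c$-word $\tilde w$. Denoting by $\E'$ the expectation over the new matrices, we have:
\[
Y_{\bal\bbe}=\E'[\,g_\bal\,\tilde w\,g_\bbe\,].
\]
Here $g_\bal$ is the product, over the outgoing particles, of the Gaussian coordinate of the corresponding matrix at the given label, and similarly for $g_\bbe$. Indeed, $\E'$ puts $N^{-1/2}H_\alpha$ at the letter of an incoming or outgoing particle of label $\alpha$, and sums over a common label at the two letters of an internal particle.

For unit vectors $\xi=(\xi_\bbe)$ and $\eta=(\eta_\bal)$, set $\xi(g)=\sum g_\bbe\xi_\bbe$ and $\eta(g)=\sum g_\bal\eta_\bal$. These random vectors are independent, and each has $L^2$ norm one. By Cauchy--Schwarz:
\[
|\langle\eta,Y^{\Gamma_c}\xi\rangle|=\bigl|\E'\langle\eta(g),\tilde w^{\Gamma_c}\xi(g)\rangle\bigr|\le\bigl(\E'\|\tilde w^{\Gamma_c}\|^2\bigr)^{1/2}.
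\]
The claim now follows from \eqref{eq:gw}.

\paragraph{Replacing one leg at a time.}
Let $P$ have degree at most $d$. Let $X_c$ be its value with $s_{c',j}$ on the legs $c'\le c$ and $G_{c',j}$ on the legs $c'>c$. Then $X_0=P(A,G)$ and $X_D=P(A,s)$, and we compare $X_{c-1}$ with $X_c$.

With probability tending to one, all the GUE matrices involved have norm at most $3$, and all the $X_c$ are then uniformly bounded. Fix $\varepsilon>0$. Let $\Pi$ project on at most $k$ particles in each $\cF_{c'}$, $c'<c$. We apply Lemma~\ref{lem:cut} to these spaces in turn. For $k$ large enough, independent of $N$, multiplying $X_{c-1}$ or $X_c$ on the right by $\Pi$ changes its norm by at most $\varepsilon$.

Take $k'=k+d$ in the previous paragraph. There is a polynomial $\tilde P$ such that:
\[
X_{c-1}\Pi=\tilde P(a,G_c),\qquad X_c\Pi=\tilde P(a,s_c),
\]
where $G_c=(G_{c,j})_j$ and $s_c=(s_{c,j})_j$. The family $a$ is independent of $G_c$. It acts on leg $c$ and on a space of dimension $N^{D-1}\dim\cF'$, which is bounded by a fixed power of $N$.

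There are countably many words in $a$. By the claim, every subsequence therefore has a further subsequence along which $a$ satisfies the hypotheses of Prop.~\ref{prop:one} almost surely. We apply the proposition conditionally on $a$, and obtain $\|X_{c-1}\Pi\|-\|X_c\Pi\|\to0$ in probability. As $\varepsilon$ is arbitrary, $\|X_{c-1}\|-\|X_c\|\to0$. Taking for $\phi_N$ the product of $\tr$ and of the vacuum state of $\cF'$, we obtain the same for the traces. Summing over $c$ proves statement 1 and the convergence of traces.

\paragraph{Spectra.}
Statement 1 extends by approximation to $\varphi(P)$, for $P$ self-adjoint and $\varphi$ continuous. Apply it to a finite family of tent functions of height one and width $4\varepsilon$, centered on a grid of step $\varepsilon$. With probability tending to one, each of the two spectra then lies within $3\varepsilon$ of the other.

\paragraph{Necessity.}
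Assume statement 1. Let first $w$ be a product of tensors of $A$, of Haar unitaries on any legs, and of their adjoints. Let $V,V_1,\ldots,V_m$ be Haar unitaries on leg $c$ that do not occur in $w$, and set:
\[
y=wVw^*,\qquad Z=\frac1m\sum_{i=1}^mV_i\,y\,V_i^* .
\]

Let $v,v_i,\hat y,\hat Z$ be the free models of $V,V_i,y,Z$. The trace of $\hat y$ over the $c$th factor $\cM_N$ is invariant under $v\mapsto e^{it}v$, so it vanishes. We now use Powers' averaging argument \cite{Pow}. Set $y_i=v_i\hat yv_i^*$ and $q_i=q^+_{v_i}$. By \eqref{eq:q}, $(1-q_i)y_i(1-q_i)=0$, that is, $y_i=q_iy_i+(1-q_i)y_iq_i$. As the $q_i$ are orthogonal, $\|\hat Z\|\le2\|\hat y\|/\sqrt m$.

In the random model, $\tr_cy=\tr_cZ$, so $\|\tr_cy\|\le\|Z\|$. Statement 1 applied to $Z$, with $m$ arbitrary, gives $\|\tr_cy\|\to0$ in probability. This also holds in $L^2$, since $y$ is bounded.

Let $M=w^{\Gamma_c}(w^{\Gamma_c})^*$, whose blocks are $M_{zz'}=\sum_xw_{xz}w_{xz'}^*$. Then $\tr_cy=N^{-1}\sum_{z,z'}V_{zz'}M_{zz'}$. The entries of $V$ are uncorrelated, with variance $1/N$. Averaging over $V$ and using \eqref{eq:basic}, we find:
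\[
\E_V\|\tr_cy\|^2\ge\bigl\|\E_V[(\tr_cy)(\tr_cy)^*]\bigr\|=\frac{\|\tr_c(M^2)\|}{N^2}\ge\frac{\|M\|^2}{N^4}=\theta_c(w)^4 .
\]
Thus $\E\,\theta_c(w)\to0$.

Finally, in a general $c$-word, replace each occurrence of $\tr_c(x)$ by $VxV^*$, with a new Haar unitary $V$ on leg $c$ each time. The $c$-word is the conditional expectation of the resulting product. Since $\theta_c$ is a seminorm, statement 2 follows from Jensen's inequality.\qed

\subsection{Proof of Thm.~\ref{thm:ensembles}}
\label{app:ens}

\paragraph{Unions of tempered families.}
Adding the identity to a family preserves \eqref{eq:S}. Indeed, on each leg, removing an identity from its cycle either leaves the number of cycles unchanged, or removes a fixed point and produces a factor $N$.

Let $A$ and $B$ be independent and tempered, with $B$ \textsf{LU}-invariant. We show that their union is tempered. Consider an invariant $\Tr_\bsig$ in which $m$ positions are occupied by members of $B$ or their adjoints. Replace $B$ by $UBU^*$ and use \eqref{eq:Wg}. The expectation of the invariant becomes:
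\[
\sum_{\bal,\bbe\in S_m^D}\E\,\Tr_\bbe(B)\;\E\,\Tr_{\bal^{-1}\bsig}(A,1)\prod_cW(\alpha_c\beta_c^{-1}).
\]
Here $\bal$ permutes these $m$ positions, which are filled with identities in the second invariant. Up to $o(1)$, leg $c$ contributes to the exponent of $N$ at most:
\[
\#\beta_c+\#(\alpha_c^{-1}\sigma_c)-m-|\alpha_c\beta_c^{-1}|\le\#\sigma_c+|\alpha_c|-|\beta_c|-|\alpha_c\beta_c^{-1}|\le\#\sigma_c .
\]
This proves the assertion.

A Haar unitary on one leg is tempered and \textsf{LU}-invariant. By induction, the union of $A=(A^{(1)},\ldots,A^{(n)})$ with finitely many independent $U_{c,j}$ is tempered.

\paragraph{The criterion holds.}
Let $w$ be a product of members of this union and of their adjoints. Then $\Tr\bigl[(w^{\Gamma_c}(w^{\Gamma_c})^*)^D\bigr]$ is a trace-invariant in which each leg carries a single cycle. Hence $\E\|w^{\Gamma_c}\|^{2D}\le N^{D+o(1)}$, and $\E\,\theta_c(w)\le N^{-1/2+o(1)}$. As at the end of Appendix~\ref{app:main}, Jensen's inequality extends this bound to all $c$-words.

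Every subsequence thus has a further subsequence along which, almost surely, $A$ is bounded and satisfies statement 2 of Thm.~\ref{thm:main}. Let $U_j=U_{1,j}\otimes\cdots\otimes U_{D,j}$. Applying the theorem conditionally on $A$ gives, in probability:
\begin{equation}\label{eq:cond}
\bigl\|P\bigl((U_jA^{(j)}U_j^*)_j\bigr)\bigr\|-\bigl\|P\bigl((u_jA^{(j)}u_j^*)_j\bigr)\bigr\|\to0 .
\end{equation}

\paragraph{Removing the unitaries.}
Set $\tilde A^{(j)}=U_1^*U_jA^{(j)}U_j^*U_1$. By \textsf{LU}-invariance and independence, $\tilde A$ has the same law as $A$. The first norm in \eqref{eq:cond} equals $\|P(\tilde A)\|$. The second one does not change when $A$ is replaced by $\tilde A$. Indeed, multiplying the generators of $\cM_N$ by unitaries of $M_N$ gives again free Haar unitaries, free from $M_N$. Thus \eqref{eq:cond} is the desired statement for $\tilde A$, hence for $A$. The same argument applies to traces and spectra.\qed

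\subsection{Proof of Thm.~\ref{thm:free}}
\label{app:free}

By Thm.~\ref{thm:ensembles}, it suffices to prove the strong convergence of the deterministic family $(u^*Au,B)$, where $u=u_{1,1}\otimes\cdots\otimes u_{D,1}$. We let it act on $L^2(\cM_N)^{\otimes D}$. Write $q_c^\pm$ for the projections \eqref{eq:q} associated with $u_{c,1}$, and set $p=\prod_cq_c^-$. Then:
\[
p\,b\,p=\tr(b)\,p\quad\text{for all }b\in M_N^{\otimes D},\qquad
u(1-p)u^*=1-\prod_c(1-q_c^+)=\sum_cq_c^+\prod_{c'<c}(1-q_{c'}^+).
\]
It follows that $\|(1-p)u^*au(1-p)\|\le\sum_{c,c'}\|q_c^+aq_{c'}^+\|$ for $a\in M_N^{\otimes D}$. The terms with $c=c'$ are at most $\|\tr_ca\|$, by \eqref{eq:q}.

For $c\ne c'$, operators on different legs commute, so:
\[
q_c^+aq_{c'}^+=\frac1N\sum_{x,y,x',y'}\bigl(\sqrt N\,e_{x'y'}q_{c'}^+\bigr)\;a_{xy,x'y'}\;\bigl(\sqrt N\,q_c^+e_{xy}\bigr),
\]
where $e_{xy}$ acts on leg $c$ and $e_{x'y'}$ on leg $c'$. By \eqref{eq:q}, the operators in the first parenthesis are partial isometries with orthogonal ranges, so they form a row of norm one. Similarly, those in the last parenthesis form a column of norm one. Hence $\|q_c^+aq_{c'}^+\|\le\|R_{c'c}(a)\|/N$. By \eqref{eq:nonlocal}, we conclude that $\|(1-p)u^*au(1-p)\|\to0$ for every polynomial $a$ in $A$ with $\tr\,a\to0$.

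Now pass to an ultraproduct of these Hilbert spaces. By strong convergence, $u^*Au$ and $B$ define representations of $\cA$ and $\cB$. Together with $p$, they satisfy the hypotheses of Thm.~\ref{thm:Has}, so they extend to the reduced free product.

Let $\xi$ be the trace vector. For every $b\in\cB$, the vector $b\xi$ lies in the range of $1-p$, as it is a combination of words that contain no generator. Centered elements of $\cA$ map the range of $1-p$ into that of $p$, and centered elements of $\cB$ map the range of $p$ into that of $1-p$. Every alternating product of centered elements therefore has zero expectation in $\xi$. So $\xi$ induces the free product trace. This trace is faithful, hence the representation is isometric. The ultrafilter being arbitrary, the traces and the norms converge as stated.\qed

\begin{thebibliography}{99}

\bibitem{Voi} D.~Voiculescu, ``Limit laws for random matrices and free products'', Invent. Math. 104 (1991).

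\bibitem{HT} U.~Haagerup, S.~Thorbj\o rnsen, ``A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group'', Ann. of Math. 162 (2005).

\bibitem{Male} C.~Male, ``The norm of polynomials in large random and deterministic matrices'', Probab. Theory Related Fields 154 (2012).

\bibitem{CM} B.~Collins, C.~Male, ``The strong asymptotic freeness of Haar and deterministic matrices'', Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{CGL} B.~Collins, R.~Gurau, L.~Lionni, ``Free cumulants and freeness for unitarily invariant random tensors'', arXiv:2410.00908.

\bibitem{NP} I.~Nechita, S.-J.~Park, ``Tensor free independence and central limit theorem'', arXiv:2504.01782.

\bibitem{BL} T.~Buc-d'Alch\'e, L.~Lionni, ``Properties of tensorial free cumulants'', arXiv:2605.01887.

\bibitem{KMW} D.~Kunisky, C.~Moore, A.~Wein, ``Tensor cumulants for statistical inference on invariant distributions'', FOCS 2024.

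\bibitem{BB} R.~Bonnin, C.~Bordenave, ``Freeness for tensors'', arXiv:2407.18881.

\bibitem{GJS} R.~Gurau, F.~Joos, B.~Sudakov, ``The large $N$ factorization does not hold for arbitrary multi-trace observables in random tensors'', arXiv:2506.15362.

\bibitem{Hayes} B.~Hayes, ``A random matrix approach to the Peterson--Thom conjecture'', Indiana Univ. Math. J. 71 (2022).

\bibitem{BC} S.~Belinschi, M.~Capitaine, ``Strong convergence of tensor products of independent G.U.E. matrices'', arXiv:2205.07695.

\bibitem{BoC} C.~Bordenave, B.~Collins, ``Norm of matrix-valued polynomials in random unitaries and permutations'', arXiv:2304.05714.

\bibitem{MdlS} M.~Magee, M.~de la Salle, ``Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations'', arXiv:2409.03626.

\bibitem{Par} F.~Parraud, ``The spectrum of a tensor of random and deterministic matrices'', arXiv:2410.04481.

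\bibitem{CGvH} C.-F.~Chen, J.~Garza-Vargas, R.~van Handel, ``A new approach to strong convergence II. The classical ensembles'', arXiv:2412.00593.

\bibitem{BBvH} A.~Bandeira, M.~Boedihardjo, R.~van Handel, ``Matrix concentration inequalities and free probability'', Invent. Math. 234 (2023).

\bibitem{Pim} M.~Pimsner, ``A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$'', Fields Inst. Commun. 12 (1997).

\bibitem{FR} N.~Fowler, I.~Raeburn, ``The Toeplitz algebra of a Hilbert bimodule'', Indiana Univ. Math. J. 48 (1999).

\bibitem{Shl} D.~Shlyakhtenko, ``$A$-valued semicircular systems'', J. Funct. Anal. 166 (1999).

\bibitem{DS} K.~Dykema, D.~Shlyakhtenko, ``Exactness of Cuntz--Pimsner $C^*$-algebras'', Proc. Edinb. Math. Soc. 44 (2001).

\bibitem{GKE} D.~Gao, S.~Kunnawalkam Elayavalli, ``Toeplitz exactness for strong convergence'', preprint (2026).

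\bibitem{MH} F.~Ma, H.-Y.~Huang, ``How to construct random unitaries'', arXiv:2410.10116.

\bibitem{CS} B.~Collins, P.~\'Sniady, ``Integration with respect to the Haar measure on unitary, orthogonal and symplectic group'', Commun. Math. Phys. 264 (2006).

\bibitem{Has} K.~Hasegawa, ``Bass--Serre trees of amalgamated free product $C^*$-algebras'', Int. Math. Res. Not. (2019).

\bibitem{Pow} R.~Powers, ``Simplicity of the $C^*$-algebra associated with the free group on two generators'', Duke Math. J. 42 (1975).

\end{thebibliography}
\end{document}
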